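\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\Z{\mathbb{Z}}
\def\H{\mathbb{H}}
\def\T{\mathbb{T}}
\def\F{\mathcal{F}}
\def\m{\mathcal{M}_{\Gamma}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Arg}{Arg}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A sharper Yoccoz inequality for modular matings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the correspondences $\F_a$ which mate the modular group with parabolic quadratic maps, Bullett and Lomonaco showed that the logarithm of the multiplier of a repelling fixed point of rotation number $p/q\le 1/2$ lies in a disc with radius of order $p\log(q/p)/q^2$. We prove that this radius can be replaced by $Cp\log(2p)/q^2$, where $C$ is an absolute constant. For fixed $p$ the new radius has order $1/q^2$, and we show that this order is best possible. We also prove that the connectedness locus of the family lies in the lune of vertex angle $2\pi/3$, which answers a question of Bullett and Lomonaco. No smaller angle is possible.
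\end{abstract}

\section{Introduction}\label{intro}

A $(2:2)$ {\it holomorphic correspondence} on $\widehat\C$ is a two-valued map $z\to w$ whose graph is an algebraic curve of degree two in each variable. We are concerned with the family $\F_a$ of Bullett and Penrose \cite{BP},
\begin{equation}\label{family}
\left(\frac{az+1}{z+1}\right)^2+\left(\frac{az+1}{z+1}\right)\left(\frac{aw-1}{w-1}\right)+\left(\frac{aw-1}{w-1}\right)^2=3 .
\end{equation}
When $a\in\overline\D(4,3)\setminus\{1\}$ the sphere splits into two completely invariant sets, a closed {\it limit set} $\Lambda=\Lambda_-\cup\Lambda_+$ and an open {\it regular set} $\Omega$. The parameters in this disc for which $\Lambda$ is connected form the {\it modular Mandelbrot set} $\m$, which by \cite{BL3} is the entire connectedness locus of the family. Bullett and Lomonaco \cite{BL1} proved that for $a\in\m$ the correspondence is a mating. On $\Lambda_-$ it has a two-to-one branch $f_a$ which is hybrid equivalent to a map $z+1/z+A$, and on $\Omega$ its branches are conformally conjugate to the generators
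$$\alpha(u)=u+1,\qquad \beta(u)=\frac{u}{u+1}$$
of $\Gamma=PSL(2,\Z)$, acting on the upper half-plane $\H$.

For $a\neq7$ the map $f_a$ has one fixed point $p_a$ besides a persistent parabolic one. Let $\zeta$ be its multiplier. By Theorem 1 of \cite{BL2}, if $p_a$ is repelling then a single cycle of geodesics of $\Omega$ lands at it, and this cycle has a {\it combinatorial rotation number} $p/q\in(0,1)$. We always take $p/q$ in lowest terms and write
$$k=\min(p,q-p).$$
A {\it Yoccoz inequality} asserts that some logarithm $\tau$ of $\zeta$ lies in the closed disc of radius $r$ which touches the imaginary axis from the right at $2\pi ip/q$, that is,
\begin{equation}\label{disc}
|\tau-2\pi ip/q|^2\le 2r\,\Re\tau .
\end{equation}
For quadratic polynomials this holds with $r=(\log2)/q$, by the theorem of Pommerenke, Levin and Yoccoz \cite{H}. Theorem 2 of \cite{BL2} says that for $\F_a$ it holds with
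\begin{equation}\label{old}
r=\frac{2k\log(\lceil q/k\rceil+1)}{q^2}.
\end{equation}
Our main result, proved in Section \ref{proof1}, removes $q$ from the logarithm.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. If $a\in\m$ and $p_a$ is repelling with combinatorial rotation number $p/q$, then some logarithm $\tau$ of its multiplier satisfies (\ref{disc}) with
$$r=\frac{Ck\log(2k)}{q^2}.$$
\end{thm}

It follows from (\ref{old}) that $\log|\zeta|=O(y^2\log(1/y))$ as $y=|\Arg\zeta|$ tends to zero. Here too the logarithm can be dropped, for all rotation numbers at once.

\begin{cor}\label{envelope}
There is an absolute constant $C$ such that $\log|\zeta|\le C(\Arg\zeta)^2$ for every $a\in\m$ at which $p_a$ is repelling.
\end{cor}

The {\it limb} $L_{p/q}$ consists of the parameters in $\m$ at which $p_a$ is repelling with rotation number $p/q$, together with its root, where $\zeta=e^{2\pi ip/q}$. In Section \ref{proof2} we show that, up to the constants, Corollary \ref{envelope} is sharp and Theorem \ref{main} is sharp for each fixed numerator.

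\begin{thm}\label{sharp}
For each $p\ge1$ there is $c_p>0$ such that, for all large $q$ coprime to $p$, the limb $L_{p/q}$ contains a parameter with $\log|\zeta|\ge c_p/q^2$. For fixed $p$, the diameter of $L_{p/q}$ is comparable to $q^{-2}$ in the coordinate $\log\zeta$ and to $q^{-5/3}$ in the coordinate $a$.
\end{thm}

Let $\mathcal L_\theta$ be the closed lune with vertices $1$ and $7$ whose sides make angles $\pm\theta$ with the segment $[1,7]$. Theorem 3 of \cite{BL2} places $\m$ in $\mathcal L_\theta$ for an unspecified $\theta<\pi/2$, and leaves open whether $\theta=\pi/3$ will do. Corollary 1 of the same paper rules out every smaller value. In Section \ref{proof3} we settle the question, using only (\ref{old}) and a convenient formula for $\zeta$.

\begin{thm}\label{lune}
The set $\m\setminus\{7\}$ is contained in the interior of $\mathcal L_{\pi/3}$.
\end{thm}

Table \ref{compare} sets these results beside the earlier ones. Theorem \ref{main} improves the order of (\ref{old}) when $\log k=o(\log q)$. It gives no improvement when $k$ is at least a fixed power of $q$, and we have not computed $C$.

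\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
 & {\it Bullett and Lomonaco \cite{BL2}} & {\it Present paper}\\
\hline\hline
radius at $p/q$ & $O(k\log(q/k)/q^2)$ & $O(k\log(2k)/q^2)$\\
radius for fixed $p$ & $O((\log q)/q^2)$ & $O(1/q^2)$, sharp\\
$\log|\zeta|$ at argument $y$ & $O(y^2\log(1/y))$ & $O(y^2)$, sharp\\
lune containing $\m$ & some $\theta<\pi/2$ & $\theta=\pi/3$, sharp\\
\hline
\end{tabular}
\caption{\it Bounds for $a\in\m$}\label{compare}
\end{table}

The logarithm in (\ref{old}) is really present in the geometry of $\Omega$. In each period a geodesic landing at $p_a$ makes $k$ excursions into cusps, each of length about $2\log(q/k)$. To do better one must therefore use a larger domain. Our observation is that the deep part of every excursion lies in a pull-back of one small disc, centred at the other preimage of the parabolic point. If the geodesics came back very near to the centre of this disc, they would be trapped there and could not land at $p_a$. This forces the pull-backs of a disc of radius about $k^{-2}$ to be disjoint, and we can then add them to the length-area argument. Sections \ref{root} and \ref{pull} contain the necessary estimates.\\

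\noindent\textbf{The polynomial case.}
Milnor conjectured that the $p/q$-limb of the Mandelbrot set $\mathcal M$ has diameter $O(1/q^2)$. The closest work to ours is that of Kapiamba \cite{K}, who used towers of parabolic renormalisations to prove that this diameter is comparable to $1/q^2$ when $p/q$ has a continued fraction of bounded length. That class of fractions is larger than the class with bounded numerator. Although $\m$ and $\mathcal M$ are homeomorphic \cite{BL3,PR}, the homeomorphism does not preserve repelling multipliers, so it does not carry his estimate over to $\F_a$. Our argument uses neither renormalisation nor parameter rays, and it produces a tangent disc with explicit dependence on $k$. The analogue of Milnor's conjecture for all limbs of $\m$ remains open.

\section{Preliminaries: the map $f_a$ and its fixed point}\label{prelim}

We first collect what we need from \cite{BL1} and from Sections 2 and 3 of \cite{BL2}. In the coordinate $Z=(az+1)/(z+1)$ we have $\F_a=J\circ Cov$, where
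$$Cov(Z)=\frac{-Z\pm\sqrt{12-3Z^2}}{2},\qquad J(Z)=\frac{(a+1)Z-2a}{2Z-(a+1)}.$$
Euclidean lengths and areas in the dynamical plane refer to this coordinate. The parabolic fixed point is $P=1$, where $z=0$, and its other preimage is $P'=-2$. We write
$$D_s=\{Z:|Z-P'|<s\}.$$

Suppose that $a\in\m$, or that $a\in\overline\D(4,3)$ is near $7$. Let $V\subset\widehat\C$ be the exterior of the circle through $1$ and $a$ with real centre. Then $V'=\F_a^{-1}(V)$ is a topological disc, bounded uniformly in $a$, and $\overline{V'}\subset V\cup\{P\}$. The correspondence restricts to a proper holomorphic map
$$f=f_a:V'\to V$$
of degree two, with critical point $-1$ and critical value $v=2/(3-a)$. The set $\Lambda_-$ consists of the points which never leave $\overline{V'}$, and it is connected precisely when it contains $v$. Since there is only one critical point, for $D_s\subset V$ each component of $f^{-n}(D_s)$ is simply connected. Its image under $f$ is a component of $f^{-(n-1)}(D_s)$, covered twice if it contains $v$ and once otherwise.

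For $a\in\m$ let $\psi:\H\to\Omega$ be the inverse of the B\"ottcher map, and put $A=\alpha^{-1}$ and $B=\beta^{-1}$. Thus $\psi$ is a conformal isomorphism and
$$\F_a(\psi(u))=\{\psi(\alpha u),\psi(\beta u)\},\qquad \F_a^{-1}(\psi(u))=\{\psi(Au),\psi(Bu)\}.$$

As in Section 7 of \cite{BL2} we use the parameter $b=(a-7)/(a-1)$, which satisfies $\Re b\le0$. The fixed points of $\F_a$ are $z=0$, counted twice, and $z=\pm z_0$, where $z_0=-\sqrt{b/(b-4)}$ is the $z$-coordinate of $p_a$ and the square root is principal.

\begin{lemma}\label{formula}
The multiplier of $p_a$ satisfies
$$\zeta=\frac{(1-z_0)^3(1+3z_0)}{(1+z_0)^3(1-3z_0)},\qquad
\omega:=\frac{2-\zeta-\zeta^{-1}}{4}=\frac{b^3(4-b)}{4(1+2b)}.$$
In particular $\log\zeta=16z_0^3+O(z_0^5)$ near $a=7$.
\end{lemma}

{\bf Proof}

Implicit differentiation of (\ref{family}) gives
$$\zeta=\left(\frac{z_0-1}{z_0+1}\right)^2\frac{3(az_0^2-1)-(a-1)z_0}{3(az_0^2-1)+(a-1)z_0}.$$
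From $z_0^2=b/(b-4)$ we obtain $3(az_0^2-1)=(a-1)(3z_0^2-1)/2$, and the first formula follows. Hence $\omega=-64z_0^6/((1-z_0^2)^3(1-9z_0^2))$, and substituting for $z_0^2$ gives the second. \qed\\

From now until the end of Section \ref{proof1}, $a\in\m$ and $p_a$ is repelling with rotation number $p/q$. Put $\nu=k/q\le1/2$. Treating $k=1$ and $k\ge2$ separately, we see that the radius (\ref{old}) is at most $2\nu^2\log(1+1/\nu)$. Since $\nu\log(1+1/\nu)<0.55$, it follows that
\begin{equation}\label{crude}
\log|\zeta|\le4\nu^2\log(1+1/\nu),\qquad 5.18\,\nu\le|\Arg\zeta|\le8\nu .
\end{equation}

Let $\lambda:\D\to V'$ be a univalent linearising map, so that $\lambda(0)=p_a$ and $f(\lambda(y/\zeta))=\lambda(y)$. The next statement is contained in Theorem 1, Proposition 5, Corollary 6 and Section 6 of \cite{BL2}. We have indexed it by backward time.

\begin{prop}[Bullett and Lomonaco]\label{linear}
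There are conformal embeddings $\Theta_n:\H\to\C^*$ and letters $L_n\in\{A,B\}$, both periodic in $n\in\Z$ with period $q$, such that:

(i) $\Theta_n\circ L_n=\zeta^{-1}\Theta_{n-1}$, and $\lambda\circ\Theta_n=\psi$ wherever $|\Theta_n|<1$;

(ii) the domains $\Theta_1(\H),\dots,\Theta_q(\H)$ are disjoint;

(iii) the sequence $(L_n)$ is Sturmian, and one of the letters occurs $k$ times in each period, at intervals of at most $\lceil q/k\rceil$;

(iv) if $G=L_0L_{-1}\cdots L_{1-q}$ and $\Psi$ is a branch of $\log\Theta_0$, then $\Psi\circ G=\Psi-(q\tau-2\pi ip)$ for some logarithm $\tau$ of $\zeta$.
\end{prop}

By (i) and (ii), $\Theta_0$ embeds the annulus $\H/\langle G\rangle$ in the torus $\T=\C^*/\langle\zeta\rangle$. The reflection $u\mapsto1/\bar u$ conjugates $\alpha$ to $\beta$, so passing from $a$ to $\bar a$ exchanges the two letters. It also replaces $\zeta$ by $\bar\zeta$ and $p$ by $q-p$, which leaves Theorem \ref{main} unchanged. We may therefore assume that the letter in (iii) is $B$.

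Finally we record three standard estimates for the hyperbolic metric, normalised to have curvature $-1$.

\begin{lemma}\label{hyp}
Let $X\subsetneq\C$ be a simply connected domain.

(i) The hyperbolic density at $Z\in X$ is at least $1/(2\dist(Z,\partial X))$.

(ii) For $Z,Z'\in X$ we have $\pi|Z-Z'|^2\le\area(X)\,d_X(Z,Z')$.

(iii) If $F:X\to D_s$ is proper of degree at most two and $0<\delta<1$, then each component of $F^{-1}(D_{(1-\delta)s})$ has hyperbolic diameter at most $4\log(4/\delta)$ in $X$.
\end{lemma}

{\bf Proof}

Part (i) is Koebe's theorem. For (ii), let $Z+\sum_{n\ge1}c_ny^n$ be a Riemann map of $X$ taking $y\in(0,1)$ to $Z'$. By the Cauchy--Schwarz inequality,
$$|Z-Z'|^2\le\sum n|c_n|^2\sum\frac{y^{2n}}n\le\frac{\area(X)}\pi\log\frac{1+y}{1-y}.$$
For (iii), identify $X$ and $D_s$ with $\D$, so that $F$ becomes a product of at most two automorphisms of $\D$. Where $|F|<1-\delta$, one factor has modulus less than $\sqrt{1-\delta}$. So the component is covered by two hyperbolic discs of radius $\log(4/\delta)$. \qed\\

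The continuum $\Lambda$ contains $P$ and $P'$. Given $Z\in\Omega$, we can rotate the sphere to send the farther of these two points to infinity and apply (i). Thus the hyperbolic density of $\Omega$, relative to the spherical metric, is at least an absolute constant divided by the spherical distance to $\Lambda$.

\section{The dynamics near the root}\label{root}

Put
$$N=q/k,\qquad t_1=c_0/k^2,$$
where $c_0>0$ is a small absolute constant. If $N<t_1^{-2}$ then $\log(N+2)=O(\log 2k)$, and Theorem \ref{main} follows from (\ref{old}). So in proving the theorem we assume that $N\ge t_1^{-2}$. We let $t$ be any number with
$$N^{-1/2}\le t\le t_1,\qquad\mbox{and we put}\qquad\eta=t^{3/2}.$$
The letters $C$ and $c$ denote positive absolute constants which may change from line to line and do not depend on $c_0$. By choosing $c_0$ last we can make $t$, $1/N$ and $k\eta/t$ as small as we wish, and we do so without further comment.

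By (\ref{crude}) we have $|\omega|\le CN^{-2}$. As $\Re b\le0$, Lemma \ref{formula} gives $|b|^3\le8|\omega|$. Hence
\begin{equation}\label{near7}
|a-7|+|z_0|^2\le CN^{-2/3}\le Ct^{4/3},
\end{equation}
and in particular $p_a$ is close to $P$.

The formula for $Cov$ shows that on a fixed neighbourhood of $P$ the two branches $g_0,g_1$ of $\F_a^{-1}$ are holomorphic, in $Z$ and in $a$. The branch $g_0$ fixes $P$ and is univalent, while $g_1$ sends $P$ to $P'$ with local degree two. So {\it both images under $\F_a$ of a point of $D_{4t}$ lie within $C\sqrt t$ of $P$}, and $g_1$ sends them back to that point. On the part of $V'$ near $P$, the map $f$ agrees with $h=g_0^{-1}$. In the coordinate $z$,
\begin{equation}\label{normal}
h(z)=z+z^2(z^2-z_0^2)\bigl(8+O(|z|+|a-7|)\bigr).
\end{equation}
Indeed we know the zeros of $h(z)-z$, and the coefficient $8$ is determined by Lemma \ref{formula}. By (\ref{near7}) and (\ref{normal}),
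\begin{equation}\label{slow}
|h(Z)-Z|=O(t^2)\quad\mbox{when}\quad|Z-P|=O(\sqrt t).
\end{equation}

We shall measure time near $P$ with a rough substitute for a Fatou coordinate.

\begin{lemma}\label{clock}
There are an integer $n_0\ge cN$ and a Lipschitz function $\chi:\C\to(0,\infty)$ such that:

(i) $\chi(f(Z))\ge\chi(Z)-2$ on $V'$, and $|\nabla\chi(Z)|\,|f(Z)-Z|\le C$ almost everywhere on $V'$;

(ii) $\chi\le C$ on $D_{4t}$, and $\chi\ge ct^{-3/2}$ on $\F_a(D_{4t})$;

(iii) if $0\le i\le j\le n_0$, then $f^j(v)\notin D_{4t}$ and $\chi(f^j(v))-\chi(f^i(v))\ge(j-i)/2-C$.
\end{lemma}

{\bf Proof}

Let $\xi=-1/(24z^3)$. By (\ref{normal}),
$$\xi\circ h-\xi=(1-z_0^2/z^2)\bigl(1+O(|z|+|a-7|)\bigr).$$
Since $|z_0|^3\le C/N$, we can fix $R$ large and $\varepsilon$ small so that this increment is within $1/10$ of $1$ whenever $R\le|\xi|\le2\varepsilon N$. When $|\xi|\ge2\varepsilon N$ we still have $|\xi\circ h|\ge|\xi|/2$. Define
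$$\chi=\min(\max(|\xi|,R),\varepsilon N),\qquad n_0=\lfloor\varepsilon N/2\rfloor.$$
The first inequality in (i) is now clear. For the second, note that where $R\le|\xi|\le\varepsilon N$ we have $|\nabla\chi|\le C|z|^{-4}$ and $|h(Z)-Z|\le C|z|^4$. Part (ii) holds because $|z|\le C\sqrt t$ on $\F_a(D_{4t})$ and $N\ge t^{-2}$.

When $a=7$ the map $f$ is increasing on $[-1,1]$, sends $-1$ to $v=-1/2$, and fixes only $1$. So the orbit of $v$ increases to $P$, and along it $\xi\to+\infty$. By continuity there is an absolute $n_1$ such that, for $a$ near $7$, the first $n_1$ iterates of $v$ stay near $[-1/2,1]$, and at $f^{n_1}(v)$ we have $R<|\xi|<C$ and $|\arg\xi|<1/5$. From then until time $n_0$ the orbit stays in this sector, and at each step $|\xi|$ grows by an amount between $1/2$ and $11/10$. This proves (iii). \qed\\

Next we locate the cusp regions of $\Omega$. The images of $\{\Im u\ge1\}$ under $\Gamma$ are the {\it Ford discs}. There is one at each point of $\mathbb Q\cup\{\infty\}$, and their interiors are disjoint.

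\begin{lemma}\label{cusps}
(i) If $\Im u\ge t^{-3}$, then $\psi(Bu)\in D_{t/4}$.

(ii) Let $u$ lie in the Ford disc at a negative rational, and let $L\in\{A,B\}$. If $\psi(Lu)\in D_{4t}$, then the hyperbolic density of $\Omega$ at $\psi(Lu)$ is at least $c/t^2$.
\end{lemma}

{\bf Proof}

(i) The points $\psi(u\pm1)$ are within hyperbolic distance $t^3$ of $Z=\psi(u)$, hence within spherical distance $Ct^3$. Now $\psi(u+1)\in\F_a(Z)$, and $P$ is the only fixed point of $\F_7$. By compactness, $Z$ is near $P$ and $\psi(u+1)=h(Z)$. So (\ref{normal}) gives $|z|^2|z^2-z_0^2|\le Ct^3$, and then $|z|^2\le Ct^{4/3}$ by (\ref{near7}). The preimage $\psi(Au)=\psi(u-1)$ of $Z$ is near $P$, so the other preimage $\psi(Bu)$ equals $g_1(Z)$. Its distance from $P'$ is at most $Ct^{4/3}<t/4$.

(ii) Here $Z=\psi(u)$ is within $C\sqrt t$ of $P$, and $\psi(Lu)=g_1(Z)$. As $u$ is outside the interiors of the Ford discs at $\infty$ and $0$, both $\alpha$ and $\beta$ move it by at least $d_\H(i,i+1)>\log2$. Since $h(Z)$ is $\psi(\alpha u)$ or $\psi(\beta u)$, the Schwarz lemma shows that $\Omega$ cannot contain the disc of radius $3|h(Z)-Z|$ about $Z$. Thus $\dist(Z,\Lambda)\le Ct^2$ by (\ref{slow}). The branch $g_1$ has bounded derivative and preserves $\Lambda$, so $\dist(g_1(Z),\Lambda)\le Ct^2$. The estimate at the end of Section \ref{prelim} finishes the proof. \qed

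\section{Pulling back a small disc}\label{pull}

We show that, in two situations, a pull-back of a disc about $P'$ which returns near $P'$ is much smaller than the disc. In both we shrink the disc slightly as we pull it back, in the manner of Przytycki's shrinking neighbourhoods \cite{P}.

\begin{defn}
A connected set $X$ is {\it narrow} if it lies in a simply connected domain $\widehat X\subset V'$ with $f(\widehat X)\cap\widehat X=\emptyset$, and has hyperbolic diameter at most $30\log(1/t)$ in $\widehat X$.
\end{defn}

\begin{lemma}\label{narrow}
(i) Let $n\ge1$ and $s\le4t$, and suppose that $f^n$ has degree at most two on a component $\widehat X$ of $f^{-n}(D_s)$. If $s'\le(1-t^5)s$, then every component of $f^{-n}(D_{s'})$ in $\widehat X$ is narrow.

(ii) On a narrow set, $\chi$ varies by at most $C\log(1/t)$.

(iii) If a connected set $X\subset V'$ meets $D_{4t}$ and $f(X)$ is narrow, then $\diam X\le\eta$.
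\end{lemma}

{\bf Proof}

Since $\F_a(D_{4t})$ lies near $P$, we have
\begin{equation}\label{onestep}
f^{-1}(D_{4t})\cap D_{4t}=\emptyset .
\end{equation}
In (i), if both $Z$ and $f(Z)$ were in $\widehat X$ then $f^n(Z)$ would contradict (\ref{onestep}). The bound on the diameter is Lemma \ref{hyp}(iii).

If $\widehat X$ is as in the definition, then $\dist(Z,\partial\widehat X)\le|f(Z)-Z|$ on $\widehat X$. So its hyperbolic density is at least $1/(2|f(Z)-Z|)$, and (ii) follows from Lemma \ref{clock}(i). In (iii), $f(X)$ has a point within $C\sqrt t$ of $P$. The same bound on the density, with (\ref{slow}), gives $\diam f(X)\le Ct^2\log(1/t)$. As $X$ is connected it equals $g_1(f(X))$, so $\diam X\le Ct^2\log(1/t)\le\eta$. \qed

\subsection{Pull-backs over one period}

\begin{prop}\label{period}
Every component of $f^{-q}(D_{2t})$ which meets $D_{2t}$ has diameter at most $\eta$.
\end{prop}

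{\bf Proof}

Put $s_l=4t-2l\eta$ for $0\le l\le\lceil q/n_0\rceil$. As $l\le Ck$, all these radii exceed $2t$. We prove by induction on $l$ that
$$\mbox{\it for $1\le n\le ln_0$, every component of $f^{-n}(D_{s_l})$ is narrow.}$$
The case $n=q-1$, with Lemma \ref{narrow}(iii), then gives the proposition.

For $l=0$ there is nothing to prove. Assume the statement for $l$, and let $1\le n\le(l+1)n_0$. A given component of $f^{-n}(D_{s_{l+1}})$ lies in a component $X_n$ of $f^{-n}(D_{s_l-\eta})$. Write $X_i=f^{n-i}(X_n)$. If $v\in X_i$ for at most one $i<n$, then $f^n$ has degree at most two on $X_n$, and Lemma \ref{narrow}(i) applies.

Otherwise $v\in X_i\cap X_j$ for some $i<j<n$. Put $m=j-i$. Then
$$f^i(v)\in X_0\cap X_m,\qquad f^j(v)\in X_0,\qquad X_0\subset D_{4t}.$$
Lemma \ref{clock}(iii) shows that $i>n_0$. In particular $l\ge1$ and $m<ln_0$. Between $f^{i+1}(v)$ and $f^j(v)$ the function $\chi$ falls from at least $ct^{-3/2}$ to at most $C$, by at most $2$ at each step. Hence $m\ge ct^{-3/2}$.

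We claim that $m>n_0$. If not, put $e=\min(i,ln_0)$, so that $j-e\le n_0$. The set $X_e$ is narrow by the inductive hypothesis, and it contains $f^{i-e}(v)$ and $f^{j-e}(v)$. Lemmas \ref{clock}(iii) and \ref{narrow}(ii) give $m\le C\log(1/t)$, a contradiction.

Now $X_{m-1}$ is narrow by the inductive hypothesis and $X_m$ meets $X_0=D_{s_l-\eta}$. By Lemma \ref{narrow}(iii), $X_m\subset D_{s_l}$. So $X_n$ lies in a component of $f^{-(n-m)}(D_{s_l})$. Since $1\le n-m\le ln_0$, it is narrow. \qed

\subsection{Pull-backs along an orbit which does not return}

\begin{prop}\label{wander}
Let $(x^j)_{j\ge0}$ be a backward orbit of $f$ with $x^0\in D_{t/4}$ and $x^j\notin D_t$ for all $j\ge1$. Let $X^j(s)$ be the component of $f^{-j}(D_s)$ containing $x^j$. Then the sets $X^j(t/2)$, $j\ge0$, are pairwise disjoint, and $f^j$ has degree at most two on $X^j(t/2)$.
\end{prop}

{\bf Proof}

We construct radii $3t/4=s_0>s_1>\dots\ge t/2$ such that
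\begin{equation}\label{miss}
X^j(s_j)\cap D_{3t/4}=\emptyset\qquad(j\ge1).
\end{equation}
Suppose that $s_0,\dots,s_{j-1}$ have been chosen, and put $Y_i=X^i(s_{i-1})$ for $1\le i\le j$. These sets are disjoint: if $Y_i$ met $Y_{i'}$ with $i<i'$, then applying $f^i$ would contradict (\ref{miss}) for the index $i'-i$. So at most one of them contains the critical point. Since $f^{j-i}(Y_j)\subset Y_i$, the degree of $f^j$ on $Y_j$ is at most two. Define
$$\sigma_j=\area(Y_j)/\area(V'),\qquad s_j=s_{j-1}-\sigma_jt/4 .$$
Disjointness gives $\sigma_1+\dots+\sigma_j\le1$, so $s_j\ge t/2$. Also $s_j\le(1-\sigma_j/3)s_{j-1}$.

Suppose that $X=X^j(s_j)$ meets $D_{3t/4}$. Then $j\ge2$ by (\ref{onestep}). If $\sigma_j>t^4$, then $f(X)$ is narrow by Lemma \ref{narrow}(i), applied to $f(Y_j)$, and so $\diam X\le\eta$. If $\sigma_j\le t^4$, then Lemma \ref{hyp}(ii) and (iii), applied to $Y_j$, give
$$(\diam X)^2\le C\sigma_j\log(12/\sigma_j)\le\eta^2 .$$
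Either way $\diam X<t/4$, which is impossible because $X$ contains $x^j\notin D_t$. This proves (\ref{miss}). The proposition follows, since $X^j(t/2)\subset X^j(s_j)\subset Y_j$ for $j\ge1$. \qed

\section{The proof of Theorem \ref{main}}\label{proof1}

{\it Step 1: a chain of arcs}\\

We replace each cusp excursion of the landing geodesics by three straight segments. Let $I=\{m\in\Z:L_m=B\}$, and for $m\in I$ let $m^-$ be the preceding element of $I$. Put $H=N^{3/2}$, and let $\kappa_m$ be the polygonal path in $\H$ with successive vertices
$$1+i,\qquad1+iH,\qquad-(m-m^-)+iH,\qquad-(m-m^-)+i.$$
For $j\ge0$ define
$$W_m^j=L_{m+j}\cdots L_{m+1}L_m,\qquad\gamma_m^j=\psi(W_m^j\kappa_m),\qquad x_m^j=\psi(W_m^j(iH))\in\gamma_m^j .$$
These depend only on $j$ and on $m$ modulo $q$. We note three properties.

First, $B(1+i)=-1+i$, so $\kappa_m$ ends at $L_{m-1}\cdots L_{m^-}(1+i)$. Hence $W_m^j\kappa_m$ ends where $W_{m^-}^{j+m-m^-}\kappa_{m^-}$ begins, and the arcs link up into chains. A chain of $k$ arcs which starts with $\gamma_m^j$ ends at the initial point of $\gamma_m^{j+q}$.

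Secondly, $W_m^j\kappa_m$ lies in the Ford disc at $W_m^j(\infty)=L_{m+j}\cdots L_{m+1}(-1)$. The maps $A$ and $B$ send $(-\infty,0)$ onto $(-\infty,-1)$ and $(-1,0)$ respectively. So this point is a negative rational, and it determines the word $L_{m+j}\cdots L_{m+1}$.

Thirdly, Proposition \ref{linear}(i) shows that for all large $j$,
\begin{equation}\label{land}
\psi(W_m^ju)=\lambda\bigl(\zeta^{-j}\Theta_m(Bu)\bigr)\qquad(u\in\kappa_m).
\end{equation}
In particular $\gamma_m^j\to p_a$ as $j\to\infty$.

Given $t$, we have $t^{-3}\le H$. We call the part of $\kappa_m$ with $\Im u\ge t^{-3}$ its {\it neck}. The two remaining vertical segments, each of hyperbolic length $3\log(1/t)$, are its {\it legs}. We use the same names for their images. By Lemma \ref{cusps}(i) the neck of $\gamma_m^0$ lies in $D_{t/4}\subset V$. So $(x_m^j)_{j\ge0}$ is a backward orbit of $f$, and the neck of $\gamma_m^j$ lies in $X_m^j(t/4)$, where $X_m^j(s)$ denotes the component of $f^{-j}(D_s)$ containing $x_m^j$.\\

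{\it Step 2: no point $x_m^j$ with $j\ge1$ lies in $D_{t_1}$}\\

Let $t_*$ be the infimum of $|x_m^j-P'|$ over $m\in I$ and $j\ge1$. Suppose that $t_*<t_1$, and take $t=\max(t_*,N^{-1/2})$.

We claim that if $j\ge1$, then a leg or neck of $\gamma_m^j$ which meets $D_{3t}$ has diameter at most $\eta$. By Lemma \ref{cusps}(ii), the hyperbolic density of $\Omega$ is at least $c/t^2$ on $\gamma_m^j\cap D_{4t}$. This proves the claim for the legs. It also proves it for the neck when $t=N^{-1/2}$, for then the neck of $\kappa_m$ is a horizontal segment of hyperbolic length at most $(N+2)/H<1$. In the remaining case $t=t_*$, so Proposition \ref{wander} applies to the orbit $(x_m^j)$. If $X_m^j(t/4)$ meets $D_{3t}$, then $j\ge2$ by (\ref{onestep}), and $X_m^{j-1}(t/4)$ is narrow by Lemma \ref{narrow}(i). The claim follows from Lemma \ref{narrow}(iii).

Choose $m$ and $j\ge1$ with $x_m^j\in D_{5t/4}$. For $l\ge0$ let $\Pi_l$ be the chain of $k$ arcs which starts with $\gamma_m^{j+lq}$. The chain $\Pi_0$ consists of $3k$ legs and necks, and $3k\eta<t/4$. By the claim, $\Pi_0\subset D_{3t/2}\subset V$. It follows that $f^q(\Pi_{l+1})=\Pi_l$ for all $l$. Moreover $\Pi_{l+1}$ begins where $\Pi_l$ ends.

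Let $X$ be the component of $f^{-q}(D_{2t})$ containing $\Pi_1$. It meets $\Pi_0$, so $X\subset D_{2t}$ by Proposition \ref{period}. If $\Pi_l\subset X$, then $\Pi_{l+1}$ is a connected subset of $f^{-q}(D_{2t})$ which meets $X$, and so it too lies in $X$. Thus every $\Pi_l$ lies in $D_{2t}$. But $\Pi_l\to p_a$, which is close to $P$. This contradiction shows that $t_*\ge t_1$.\\

{\it Step 3: length and area in the torus}\\

Now take $t=t_1$. By Step 2, Proposition \ref{wander} applies to every orbit $(x_m^j)$. Give $\C^*$ and $\T$ the flat metric $|dy|/|y|$, in which $\T$ has area $S=2\pi\Re\tau$. Let $I_0=I\cap(-q,0]$, a set of $k$ integers. The arcs $W_m^{-m}\kappa_m$, $m\in I_0$, form a path in $\H$ from a point $u_0$ to $Gu_0$. By Proposition \ref{linear}(iv), the increment of $\Psi$ along this path has modulus $|q\tau-2\pi ip|$. We estimate the contributions of the legs and of the necks separately.

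For the legs, let $\mathcal H_m=W_m^{-m}\{\Im u>1/2\}$ for $m\in I$, $m\le0$, and let $S_m$ be the area of $\Psi(\mathcal H_m)$. Each leg of $W_m^{-m}\kappa_m$ has length less than $\log(2t^{-3})$ in the hyperbolic metric of $\mathcal H_m$. As $\Psi$ is univalent, Lemma \ref{hyp}(ii) bounds the increment of $\Psi$ along it by $C\sqrt{S_m\log(1/t)}$. By Step 1 the horodiscs $\mathcal H_m$ are based at distinct points, and $G\mathcal H_m=\mathcal H_{m-q}$. So the horodiscs $G^l\mathcal H_m$, for $l\in\Z$ and $m\in I_0$, are all distinct. A point of $\H$ lies in at most three images of $\{\Im u>1/2\}$ under $\Gamma$, as one checks in the standard fundamental domain. Since $\H/\langle G\rangle$ embeds in $\T$, we obtain
$$\sum_{m\in I_0}S_m\le3S .$$

For the necks, note that the area of $X_m^j(t/2)$ tends to zero as $j\to\infty$, because these sets are disjoint. By Lemma \ref{hyp}(ii) and (iii), the sets $X_m^j(t/3)$ therefore shrink to $p_a$. They do not contain the fixed point $p_a$, since $p_a\notin D_t$. Fix $j$ so large that, for every $m\in I_0$, (\ref{land}) holds and $X_m^j(t/3)\subset\lambda(\D)$. Let $S'_m$ be the flat area of the simply connected domain
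$$E_m=\lambda^{-1}(X_m^j(t/3))\subset\C^*.$$
By (\ref{land}) and Proposition \ref{linear}(i), the increment of $\Psi$ along the neck of $W_m^{-m}\kappa_m$ equals that of $\log\circ\lambda^{-1}$ along the neck of $\gamma_m^j$. The latter neck lies in $X_m^j(t/4)$, which has bounded hyperbolic diameter in $X_m^j(t/3)$ by Lemma \ref{hyp}(iii). Applying Lemma \ref{hyp}(ii) to $\log E_m$, we see that the increment is at most $C\sqrt{S'_m}$.

Suppose that $\zeta^{-l}E_m$ meets $E_{m'}$, where $l\ge0$ and $m,m'\in I_0$. Then $X_m^{j+l}(t/3)$ meets $X_{m'}^j(t/3)$, and so $X_m^l(t/3)$ meets $D_{t/3}$. Proposition \ref{wander} forces $l=0$, and hence $E_m=E_{m'}$. Thus the distinct sets among the $E_m$ embed disjointly in $\T$. The points $x_m^j$, $m\in I_0$, are distinct by Proposition \ref{linear}(ii), and $f^j$ sends all of them to $\psi(B(iH))$. Since $f^j$ has degree at most two on each $X_m^j(t/3)$, no set $E_m$ is repeated more than twice. Therefore
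$$\sum_{m\in I_0}S'_m\le2S .$$

Adding the increments and using the Cauchy--Schwarz inequality gives
$$|q\tau-2\pi ip|\le C\sum_{m\in I_0}\Bigl(\sqrt{S_m\log(1/t_1)}+\sqrt{S'_m}\Bigr)\le C\sqrt{k\log(1/t_1)\,\Re\tau}.$$
Finally $\log(1/t_1)=\log(k^2/c_0)=O(\log2k)$. Squaring and dividing by $q^2$ proves the theorem. \qed\\

{\bf Proof of Corollary \ref{envelope}.} By Theorem \ref{main}, $\log|\zeta|\le2r=2C\nu^2\log(2k)/k\le2C\nu^2$, and $|\Arg\zeta|\ge5\nu$ by (\ref{crude}). \qed

\begin{remark}
The factor $\log(2k)$ arises because Step 2 needs a whole period of the chain to fit inside the disc, so that $t_1$ must shrink as $k$ grows. We do not know whether this factor can be removed.
\end{remark}

\section{The proof of Theorem \ref{sharp}}\label{proof2}

By the Main Theorem of \cite{BL3} and Theorem A of \cite{PR}, there is a homeomorphism $a\mapsto c$ from $\m$ to $\mathcal M$ under which $f_a$ on $\Lambda_-$ is topologically conjugate to $z^2+c$ on its filled Julia set. By construction it sends limbs to the corresponding limbs. So the following standard facts about $\mathcal M$ (see \cite{M}) also hold for $\m$ and for cycles of $f_a$ in $V'$.

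\begin{itemize}
\item Every parameter $a\ne7$ with a parabolic cycle, or with an attracting cycle of period greater than one, lies in some limb $L_{p'/q'}$. The components of the immediate basin of this cycle have period at least $q'$.
\item The period equals $q'$ only at the root of the limb, in the parabolic case, and on a single hyperbolic component $H_{p'/q'}$, in the attracting case. This component contains just one superattracting parameter.
\end{itemize}

Note also that an attracting or parabolic cycle in $V'$ attracts the critical point, so its presence implies that $a\in\m$.

We shall bound the size of $H_{p/q}$ from below. The idea of using a Yoccoz inequality to find a parameter disc on which a cycle can be followed holomorphically comes from the polynomial theory; see \cite{BC,L}.

Fix $p$, let $q$ be large, and put $\tau_0=2\pi ip/q$. Near $a=7$, the disc $\D(4,3)$ corresponds to a region asymptotic to the sector $|\arg(-z_0)|<\pi/4$. By Lemma \ref{formula}, $\tau=\log\zeta$ is a univalent coordinate there. Its image contains all small $\tau$ with $|\arg(-\tau)|<2\pi/3$, and $|da/d\tau|$ is comparable to $|\tau|^{-1/3}$. We work in the parameter disc
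$$\Delta=\{|\tau-\tau_0|<\delta\},\qquad\delta=\varepsilon_p/q^2,$$
where $\varepsilon_p>0$ is small.\\

{\it Step 1: the disc $\Delta$ meets no other limb $L_{p'/q'}$ with $q'\le q$}\\

Suppose that $\tau\in\Delta$ lies in such a limb. By (\ref{crude}), $\min(p',q'-p')\le2p$. Theorem \ref{main} then shows that the distance from $\tau$ to $2\pi i(p'/q'+\Z)$ is at most $C_p\sqrt\delta/q'=C_p\sqrt{\varepsilon_p}/(qq')$, where $C_p$ depends only on $p$. But this distance is at least $2\pi/(qq')-\delta\ge1/(qq')$. For small $\varepsilon_p$ we have a contradiction.\\

{\it Step 2: the multiplier of the cycle of period $q$}\\

By Step 1 and the facts above, for $\tau\in\Delta\setminus\{\tau_0\}$ all fixed points of $f_a^q$ in $V'$ are simple. They cannot tend to the boundary of the domain of $f_a^q$ as $\tau$ varies in $\Delta$. Indeed, since $\overline{V'}\subset V\cup\{P\}$, a whole cycle would then tend to $P$, whereas by (\ref{normal}) the multiplicity of $P$ as a fixed point of $h^q$ is two throughout $\Delta$. So these fixed points form a finite unbranched covering of $\Delta\setminus\{\tau_0\}$.

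At $\tau_0$ the point $p_a$ has a single cycle of petals, since there is only one critical point. One cycle of period $q$ therefore bifurcates from it, and by the previous paragraph this cycle continues over all of $\Delta$. Its multiplier $\rho$ is holomorphic on $\Delta$. The local normal form $y\mapsto\zeta^qy+y^{q+1}+\dots$ for $f_a^q$ gives the well-known values
$$\rho(\tau_0)=1,\qquad\rho'(\tau_0)=-q^2.$$
Moreover $\rho\neq1$ elsewhere in $\Delta$, the set $\{|\rho|<1\}$ lies in $H_{p/q}$, and $\rho$ vanishes at no more than one point.\\

{\it Step 3: the size of $H_{p/q}$}\\

Let $d$ be the supremum of $|\tau-\tau_0|$ on $H_{p/q}$, and suppose that $d\le\delta/200$. Then $\{|\rho|<1\}$ is non-empty and relatively compact in $\Delta$, so $\rho$ has a zero $\tau_1$, of order $n$ say. Put $R=\delta/2$. The function
$$U(\tau)=\frac1n\log|\rho(\tau)|+\log\frac{R}{|\tau-\tau_1|}$$
is harmonic for $|\tau-\tau_1|\le R$. Since $|\rho|\ge1$ when $|\tau-\tau_1|\ge2d$, we have $U\ge0$ and $U(\tau_1)\ge\log(R/2d)$. On the circle $|\tau-\tau_1|=8d$, Harnack's inequality and the bound $d/R\le1/100$ give
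$$U\ge(1-16d/R)\log(R/2d)\ge\log(R/4d),$$
and so $|\rho|\ge2$ there. The function $(\rho-1)/(\tau-\tau_0)$ has no zeros in $\Delta$, and its modulus on this circle is at least $1/(9d)$. By the minimum principle, $q^2=|\rho'(\tau_0)|\ge1/(9d)$.

Thus in all cases $d\ge\min(\varepsilon_p/200,1/9)/q^2$. At a parameter in $H_{p/q}$ with $|\tau-\tau_0|\ge d/2$, Theorem \ref{main} gives $\Re\tau\ge d^2/(8r)\ge c_p/q^2$. The same theorem bounds the diameter of $L_{p/q}$ in the coordinate $\tau$ from above. The statement about the coordinate $a$ follows from Koebe's distortion theorem, as $|da/d\tau|$ is comparable to $q^{1/3}$ at $\tau_0$. \qed

\section{The proof of Theorem \ref{lune}}\label{proof3}

The interior of $\mathcal L_{\pi/3}$ is the sector $|\arg(-b)|<\pi/3$. Since $\Re b\le0$ on $\m$, and $\m$ is symmetric about the real axis, we must exclude the parameters with
$$b\neq0,\qquad\pi/2\le\phi:=\arg b\le2\pi/3 .$$
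For these, Lemma \ref{formula} gives $\omega=|\omega|e^{-i\vartheta}$, where
$$\vartheta=(2\pi-3\phi)+\theta_1-\arg(4-b),\qquad\theta_1=\arg(1+2b).$$
As $0<\theta_1<\phi$ and $0<-\arg(4-b)<\pi-\phi$, we have
\begin{equation}\label{angle}
0<\theta_1<\vartheta<3\pi/2 .
\end{equation}
In particular $\omega\notin[0,1]$, so $|\zeta|\ne1$ throughout this sector. As $b\to\infty$ we have $z_0\to-1$ and $\zeta\to\infty$. Hence $p_a$ is repelling throughout the sector. Suppose that one of these parameters lies in $\m$. We compare $|\omega|$ with $\vartheta^3$ in two ways.

First put $x=\log|\zeta|$ and $y=|\Arg\zeta|$. Up to complex conjugation, $\omega$ is the square of
$$\sin(y/2)\cosh(x/2)+i\cos(y/2)\sinh(x/2).$$
By (\ref{crude}), and the concavity of the sine on $[0,\pi/2]$,
$$|\omega|\ge\sin^2(2.59\,\nu)\ge(1.92\,\nu)^2,\qquad|\Arg\omega|\le\frac{2x}y\le1.545\,\nu\log(1+1/\nu)<0.85 .$$
In view of (\ref{angle}), it follows that $\vartheta=|\Arg\omega|<0.85$. The inequality $\log s\le(3/e)s^{1/3}$ gives $\log^3(1+1/\nu)\le2.02/\nu$ for $\nu\le1/2$. Therefore
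\begin{equation}\label{upper}
\vartheta^3\le7.5\,\nu^2\le2.1\,|\omega| .
\end{equation}

Secondly put $\ell=|1+2b|$. Taking real and imaginary parts of $1+2b$ gives $\ell\cos\theta_1\le1$ and $\sqrt3\,|b|\le\ell\sin\theta_1$. Since $\theta_1<0.85$, we have $\ell\sin\theta_1\le\tan\theta_1\le1.34\,\theta_1$, and so $|b|<0.66$. Hence
$$|\omega|\le\frac{|b|^3}{\ell}\left(1+\frac{|b|}4\right)\le\frac{1.17}{3\sqrt3}\sin\theta_1\tan^2\theta_1\le0.41\,\theta_1^3<0.41\,\vartheta^3 .$$
As $2.1\times0.41<1$, this contradicts (\ref{upper}). \qed

\end{document}
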